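# Bend-Minimum Orthogonal Drawings of Outerplanar Graphs in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a planar orthogonal drawing, the edges are non-crossing chains of axis-parallel segments. Minimizing the total number of bends over all planar embeddings of a graph is NP-hard. Frati proved that one can decide in linear time whether an outerplanar graph can be drawn with no bends, and asked whether its minimum number of bends can be computed equally fast. We show that it can. Our algorithm applies, more generally, to all partial 2-trees of maximum degree four in which the poles of every parallel composition are adjacent. It rests on a structural theorem: these graphs have an optimal drawing in which every component has constant spirality, that is, winds only a bounded number of times. The same algorithm minimizes the bends of any partial 2-tree with $k$ vertices of degree four in $O((k+1)^2n)$ time.

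## 1 Introduction

A *4-graph* is a graph of maximum degree at most four. A *planar orthogonal drawing* of a 4-graph represents its vertices by points and its edges by chains of horizontal and vertical segments, without crossings. The points where an edge changes direction are its *bends*. If the planar embedding is prescribed, the number of bends can be minimized in polynomial time by network flow [3, 14]. For plane series-parallel graphs, Didimo, Kaufmann, Liotta, and Ortali [7] achieve linear time.

We study the *variable embedding* setting, where the minimum is taken over all planar embeddings. This problem is NP-hard [11], although it takes linear time when the maximum degree is three [9, 15]. With vertices of degree four, it was solved in $O(n^4)$ time for series-parallel graphs [1, 5]. To our knowledge, the best published bound, even for outerplanar graphs, is the $O(n^3\log^2 n)$ bound of Di Giacomo, Liotta, and Montecchiani [6] for partial 2-trees.

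More is known about deciding whether zero bends suffice. This takes $O(n^2)$ time for partial 2-trees [8] and $O(n)$ time for outerplanar graphs [10]. Frati [10] closes the latter paper by asking whether the minimum number of bends of an outerplanar graph can be found in $O(n)$ time. He points out that it is unclear whether constantly many representations per subgraph suffice for this purpose.

Recently, Ortali [13] gave a $2^{O(k)}n$-time zero-bend test for biconnected series-parallel graphs with $k$ vertices of degree four. He leaves open whether the dependence on $k$ can be made polynomial, and whether the result extends to partial 2-trees and to bend minimization.

**Contribution.** Call a partial 2-tree *chorded* if any two vertices joined by three internally disjoint paths are adjacent. Outerplanar graphs are chorded, since they contain no subdivision of $K_{2,3}$. Frati [10] suggested this larger class as a plausible extension of his zero-bend test. We prove the following.

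- A bend-minimum drawing of a chorded partial 2-tree, and hence of an outerplanar graph, can be computed in $O(n)$ time (Theorem 3). This answers Frati's question.
- A bend-minimum drawing of any partial 2-tree with $k$ vertices of degree four can be computed in $O((k+1)^2n)$ time (Theorem 4). This answers the three questions of Ortali quoted above.

We start from the idea behind [7]. There, a component is summarized in constant space by the *spiralities* [5] of its optimal drawings, and further bends are placed on an *exposed edge*, that is, an edge that is a member of a series composition. With a variable embedding, the optimal spiralities no longer form an interval [8], so the summaries of [7] are not available. Three ingredients replace them.

The first is that every component of a chorded graph attains its minimum cost at a spirality between 0 and 6, regardless of its depth. The second is that a parallel component of large spirality can be unwound by mirroring some of its parts. This saves enough bends on the edge between its poles to pay for the lost turns on an exposed edge. The third is that mirroring also keeps all partial sums along a series bounded. Constant-size tables then suffice, for all choices of the external face simultaneously.

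Bounds on the spirality of optimal drawings were used before for maximum degree three [9, 15], and for cost models in which the first bend of each edge is free [2]. Our reuse of tables across different roots, and our treatment of cut-vertices, follow [9, 10].

Section 2 fixes the terminology. Section 3 encodes representations by integer labels, and Section 4 introduces cost functions. Sections 5 and 6 prove the two bounds on spirality. Section 7 gives the algorithm, and Section 8 lists open problems.

## 2 Preliminaries

Throughout, $G$ is a simple $n$-vertex partial 2-tree of maximum degree at most four, and $k$ is its number of degree-4 vertices. We assume that $G$ is connected, since connected components can be drawn separately.

**Orthogonal representations.** We measure angles in multiples of $90^\circ$ and regard a bend as a degree-2 vertex with angles 1 and 3. An *orthogonal representation* is a planar embedding with bends on its edges and positive integer angles such that:

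- **(H1)** the angles at each vertex sum to 4;
- **(H2)** the sum of $2-\alpha$ over the angles $\alpha$ of a face is $4$ if the face is internal, and $-4$ if it is external.

These are exactly the shapes of planar orthogonal drawings, and a drawing can be obtained in time linear in the number of vertices and bends [14]. Along a simple cycle traversed clockwise, right turns outnumber left turns by four.

**Blocks and corners.** A block of $G$ is *nontrivial* if it is not a single edge. A vertex shared by two nontrivial blocks has degree two in each, and we call it a *corner* of both. In a drawing of $G$, the two edges of one block at a corner lie on a cycle, and hence inside a single angle of the other block. That angle must be 3. Accordingly, we require every representation of a nontrivial block to have angles 1 and 3 at each corner.

**Decomposition trees.** Let $B$ be a nontrivial block and let $e$ be an edge of $B$, the *reference edge*, with end-vertices $s$ and $t$. Then $B-e$ is a two-terminal series-parallel graph. We direct its edges from $s$ towards $t$, and we direct $e$ from $t$ to $s$.

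Let $T$ be the decomposition tree of $B-e$ and let $\eta$ be its root. Its leaves, the Q-nodes, are the edges. Its S-nodes and P-nodes are the series and parallel compositions, and no two S-nodes or two P-nodes are adjacent. A node $\nu$ represents a subgraph $G_\nu$ with two *poles*, its *source* and its *sink*. A P-node has two or three children.

A *component* is a graph $G_\nu$, or the union of the graphs of some consecutive children of an S-node. A *joint* of an S-node is the vertex shared by two consecutive children. A Q-node child of an S-node is an *exposed edge*.

We use the following standard facts [4]. The embeddings of $B$ with the external face to the left of $e$ correspond to the choices of a left-to-right order for the children of each P-node. In each such embedding, the entering edges of a vertex are consecutive, and so are the leaving edges. The two faces incident to $e$ are bounded by $e$ together with the leftmost or the rightmost $s$–$t$ path. Every other face lies between two consecutive children of a P-node and is bounded by two directed paths joining its poles.

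Following [13], with a small change at $s$ and $t$, a P-node is *light* if both its poles have degree three in $B$ and differ from $s$ and $t$. Otherwise it is *heavy*. A light node has two children, each with one edge at each pole. By the degrees of its poles, it lies between two exposed edges of its parent.

## 3 Describing Representations by Labels

We record the direction of each edge at each of its end-vertices as an integer, without reducing it modulo four. This is a reformulation of (H1) and (H2) in terms of potentials.

An *end* is a pair $(f,v)$, where $f$ is an edge incident to $v$. A *labeling* of a component assigns an integer $\ell(f,v)$ to each end of its edges, so that the following hold.

- **(L1)** At every vertex other than the poles, each entering label and each leaving label differ by at most one. At a corner they differ by exactly one.
- **(L2)** The children of every P-node in the component can be ordered from left to right with the following property. If $\mu$ precedes $\mu'$, then all labels of $G_\mu$ at the source are smaller than those of $G_{\mu'}$, and all labels of $G_\mu$ at the sink are larger than those of $G_{\mu'}$.

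A labeling of $B$ is a labeling of $B-e$ together with labels for the two ends of $e$, such that (L1) also holds at $s$ and $t$. The *rotation* of an edge $f\ne e$ directed from $u$ to $v$ is $\ell(f,v)-\ell(f,u)$. The rotation of $e$ is $\ell(e,s)-\ell(e,t)+4$. The *cost* of a labeling is the sum of the absolute values of the rotations.

**Lemma 1.** *(i) Every representation of $B$ with the external face to the left of $e$ yields a labeling whose cost is at most its number of bends. (ii) Every labeling of $B$ yields, in linear time, such a representation whose number of bends equals the cost.*

*In both cases, the external angle at $s$ equals $2+x-\ell(e,s)$, where $x$ is the smallest label leaving $s$.*

*Proof.* (i) Label each end by the number of right turns minus left turns along a directed path from $(e,s)$ to that end, counting turns at vertices and at bends. The choice of the path is irrelevant. Indeed, two such paths, followed by a common continuation through $t$ and $e$, form two simple clockwise cycles, and both cycles have total turn four.

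The rotation of each edge is now its number of right bends minus left bends. The turn from an entering edge to a leaving edge lies in $\{-1,0,1\}$ and is nonzero at a corner, which gives (L1). This turn strictly increases as the leaving edge moves to the right, and also as the entering edge moves to the right. This gives (L2).

(ii) Embed $B$ according to (L2). Give an edge of rotation $d$ exactly $|d|$ bends, turning right if $d>0$ and left otherwise. At a vertex, define the angles as follows.

- Between two consecutive entering edges, or two consecutive leaving edges, the angle is the absolute difference of their labels.
- On the left side it is $2+o-i$, where $o$ and $i$ are the labels of the leftmost leaving and the leftmost entering edge.
- On the right side it is $2-(o'-i')$, where $o'$ and $i'$ are the labels of the rightmost such edges.

Any two edges leaving a vertex belong to different children of a P-node with that source, and similarly for entering edges. Hence all angles are positive by (L1) and (L2). Their sum is $(o'-o)+(i-i')+(2+o-i)+(2-o'+i')=4$, and corners receive angles 1 and 3.

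Consider a face between a left path $L$ and a right path $R$ from $u$ to $v$. Write $L_u,L_v,R_u,R_v$ for the labels of these paths at $u$ and $v$. The inner vertices and bends of $L$ contribute $L_v-L_u$ to the sum in (H2), and those of $R$ contribute $-(R_v-R_u)$. The angles at $u$ and $v$ contribute $2-(R_u-L_u)$ and $2-(L_v-R_v)$. The total is 4. For the faces to the right and to the left of $e$, the sums telescope to $4$ and $-4$, respectively.

Finally, the external angle at $s$ is the angle on its left side. ∎

If $s$ has degree at most three in $B$, we may impose the *angle constraint*, which requires the external angle at $s$ to be at least 2. A labeling of $B$ is *optimal* if it has minimum cost, subject to this constraint when it is imposed. Fixing any orders and labeling each vertex separately from $\{-1,0,1\}$ shows that the optimum exists and is $O(|B|)$, where $|B|$ is the number of vertices of $B$.

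**Spirality.** Given a labeling of a component, take the smallest intervals containing its labels at the source and at the sink. Their lengths $p$ and $q$ are the *widths* of the component. In a labeling of $B$, all widths are at most two.

The *spirality* of the component is the midpoint of the sink interval minus the midpoint of the source interval. It lies in $(p+q)/2+\mathbb Z$. This is a variant of the notion in [5]. A labeling is *$K$-bounded* if every component has spirality in $[-K,K]$.

The *turn* $\tau$ at a vertex is the midpoint of the interval of its leaving labels minus that of its entering labels. If these intervals have lengths $p'$ and $q'$, then $\tau\in(p'+q')/2+\mathbb Z$, and (L1) says that

$$|\tau|\le 1-\frac{p'+q'}{2},\qquad\text{with }\tau\neq0\text{ at a corner.}\tag{1}$$

The spirality of a series is the sum of the spiralities of its members and the turns at its joints.

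## 4 Cost Functions

Fix $B$, $e$, $s$, and an optimal labeling $\ell^*$. In Sections 4–6 we consider only labelings in which every heavy P-node has the same widths as in $\ell^*$. This also fixes the widths of all S-nodes, because the first and last child of an S-node are edges or heavy nodes.

The *items* of an S-node are its children and its joints, except that a light child and the two joints at its poles together form one item. The *value* of an item is its contribution to the spirality of the S-node. Thus the value of a joint is its turn, and the value of a light node is its spirality plus the turns at its poles. For every other node, value means spirality.

Let $c_\nu(\sigma)$ be the minimum cost of a labeling of $G_\nu$ with value $\sigma$. If $\nu$ is light, the labeling includes the adjacent ends of the two neighboring exposed edges, subject to (L1). The values of a node lie in a single coset of $\mathbb Z$, and we consider $c_\nu$ only on this coset. The cost function of a joint is 0 on the turns allowed by (1), and $\infty$ elsewhere.

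**Lemma 2.** *The cost functions satisfy the following.*

*(a) They are even: $c(-\sigma)=c(\sigma)$. For a Q-node, $c(\sigma)=|\sigma|$.*

*(b) For an S-node $\nu$ whose items have cost functions $c_1,\dots,c_h$,*
$$c_\nu(\sigma)=\min\Big\{\sum_i c_i(\sigma_i):\ \sum_i\sigma_i=\sigma\Big\}.$$

*(c) For a P-node $\nu$ with children $\mu_1,\dots,\mu_h$, there is a nonempty set $\Delta_\nu=-\Delta_\nu$ of vectors with entries in $[-2,2]$ such that*
$$c_\nu(\sigma)=\min_{\delta\in\Delta_\nu}\sum_i c_{\mu_i}(\sigma+\delta_i).$$
*If $h=3$, then $\Delta_\nu$ consists of the permutations of $(2,0,-2)$. If $h=2$, then $2\le|\delta_1-\delta_2|\le4$ for all $\delta\in\Delta_\nu$. If $\nu$ is light, then*
$$\Delta_\nu=\{\pm(x,-y):\ x,y\in\{0,1,2\},\ x+y\ge2\}.$$

*(d) For an S-node $\nu$, we have $|c_\nu(\sigma+1)-c_\nu(\sigma)|\le\lambda_\nu$. Here $\lambda_\nu=1$ if $\nu$ has an exposed edge, and otherwise $\lambda_\nu$ is the number of edges of $G_\nu$ at its source. Moreover, $\lambda_\eta\le3$, and $\lambda_\nu\le2$ for $\nu\neq\eta$.*

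*Proof.* (a) Negating all labels reverses the orders in (L2) and preserves widths and costs.

(b) The labels of each child can be translated independently, and the only condition linking consecutive children is (1).

(c) If $h=3$, the labels at each pole are three consecutive integers. The children therefore have spiralities $\sigma+2$, $\sigma$, $\sigma-2$ from left to right.

Let $h=2$ and let $\nu$ be heavy, with widths $p,q$. Let $p_i,q_i$ be the widths of $\mu_i$, and put $d_i=(p-p_i+q-q_i)/2\in[1,2]$. The left child occupies the bottom of the source interval and the top of the sink interval, and the right child does the opposite. Hence $\delta=\pm(d_1,-d_2)$, depending on the order.

Let $\nu$ be light. At each pole, the labels of the two children lie on opposite sides of the label of the third edge, at distances $(1,0)$, $(0,1)$, or $(1,1)$. Adding these distances over the two poles shows that the left child has spirality $\sigma+x$ and the right child has spirality $\sigma-y$, with $(x,y)$ ranging over the stated pairs.

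In all three cases, any labelings of the children with these spiralities can be translated into the described positions, which proves the converse.

(d) One can change the value of an exposed edge by one, or shift all labels at the source by one. At most three edges leave any vertex. If $\nu\ne\eta$, one of the edges leaving its source belongs to a sibling of $\nu$. ∎

A choice attaining the minimum in (b) or (c) is an *optimal split* of $\sigma$. Let $\tau_s$ and $\tau_t$ be the turns of $\ell^*$ at $s$ and $t$, and put $r=4-\tau_s-\tau_t\in[2,6]$. If these turns are kept and $\eta$ has spirality $\sigma$, then $e$ has rotation $r-\sigma$. The external angle at $s$ depends only on $\tau_s$ and on a fixed width. Hence the optimum equals

$$\min_\sigma\ \big(c_\eta(\sigma)+|r-\sigma|\big).\tag{2}$$

Any minimizer of (2), followed by any top-down choice of optimal splits, produces an optimal labeling. The next two sections show how to make these choices.

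## 5 Spirality of Chorded Graphs

In this section $G$ is chorded. Let $\nu\ne\eta$ be a P-node. Its poles are joined by two internally disjoint paths in $G_\nu$ and by a third path through $e$, so they are adjacent. The part of $B$ outside $G_\nu$ is a series composition between these poles, and so is each S-node child of $\nu$. None of these contains the edge between the poles. Thus exactly one child of $\nu$ is a Q-node, which we call the *chord* of $\nu$.

### 5.1 Two facts about integer sequences

The first fact is a well-known application of the pigeonhole principle.

**Lemma 3.** *Any two sequences of $Z$ integers from $[1,Z]$ have nonempty subsequences with the same sum. This sum is at most $Z^2$.*

*Proof.* Let $A_0,\dots,A_Z$ and $A'_0,\dots,A'_Z$ be the prefix sums, and assume $A_Z\le A'_Z$. For each $i$, let $j(i)$ be the least index with $A'_{j(i)}\ge A_i$. The $Z+1$ numbers $A'_{j(i)}-A_i$ lie in $[0,Z-1]$, so they coincide for some $i<i'$. Then $A_{i'}-A_i=A'_{j(i')}-A'_{j(i)}$. ∎

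**Lemma 4.** *Let $z_1,\dots,z_h$ be integers such that $|z_i|\le Z$ for all $i$ and $|\sum_i z_i|\le Z$. Some of them can be negated, without changing their total, so that every prefix sum has absolute value at most $2Z^2$.*

*Proof.* Among the choices of signs with the given total, take one minimizing $\sum_j|S_j|$, where $S_0,\dots,S_h$ are the prefix sums. Suppose that $S_i>2Z^2$; the negative case is symmetric. Let $a<i<b$ be the indices closest to $i$ with $S_a,S_b\le Z^2$.

There are at least $Z$ positive terms among $z_{a+1},\dots,z_i$, and at least $Z$ negative terms among $z_{i+1},\dots,z_b$. By Lemma 3, some of the former sum to a number $y\in[1,Z^2]$ and some of the latter sum to $-y$. Negate these terms.

The total is unchanged, and so is $S_j$ for $j\le a$ and $j\ge b$. For $a<j<b$, the sum $S_j>y$ decreases by an amount in $[0,2y]$, so $|S_j|$ does not increase. Since $|S_i|$ strictly decreases, this contradicts minimality. ∎

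### 5.2 Where the minimum cost is attained

Let $m_\nu=\min_\sigma c_\nu(\sigma)$. For a P-node, let $M_\nu$ be the sum of the minima of its children. The *excess* of a node or item at value $\sigma$ is its cost at $\sigma$ minus its minimum cost.

**Lemma 5.** *Let $\nu$ be a Q-node, an S-node, or a P-node other than $\eta$. Then $c_\nu$ has a minimizer in $[0,6]$. If $\nu$ is a P-node, then also*
$$m_\nu\le M_\nu+4\qquad\text{and}\qquad c_\nu(\sigma)\ge m_\nu+|\sigma|-6.$$

*Proof.* We use induction on the height of $\nu$. The claim is clear for Q-nodes.

Let $\nu$ be an S-node. Each item has a minimizer in $[0,6]$, and its negative is also a minimizer. Choose the signs one at a time, each opposite to the sign of the current partial sum. All partial sums stay in $[-6,6]$. So $m_\nu$ is the sum of the minima of the items, and it is attained in $[-6,6]$. By Lemma 2(a), it is attained in $[0,6]$.

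Let $\nu$ be a P-node. We first prove that $m_\nu\le M_\nu+4$.

**Case 1: $\nu$ has two children.** Let $\mu_1$ be the chord, and let $a\in[0,6]$ be a minimizer for $\mu_2$. Take $\delta\in\Delta_\nu$ with $\delta_2-\delta_1\in[2,4]$, and set $\sigma=a-\delta_2$. Then $\mu_2$ has excess zero, and the chord costs $|a-(\delta_2-\delta_1)|\le4$.

**Case 2: $\nu$ has three children.** The two S-node children have one edge at each pole, so Lemma 2(d) holds for them with $\lambda=1$. Let $a_1\le a_2$ be their minimizers in $[0,6]$; these are integers. Give the chord spirality $\sigma-2$, and give these children spiralities $\sigma$ and $\sigma+2$, respectively. The cost is at most
$$M_\nu+|\sigma-2|+|\sigma-a_1|+|\sigma-(a_2-2)|.$$
Let $\sigma$ be the median of $2$, $a_1$, and $a_2-2$. The last three terms then sum to the largest difference between two of these numbers. Since $0\le a_1\le a_2\le6$, each of $|2-a_1|$, $|4-a_2|$, and $|a_1-a_2+2|$ is at most 4.

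In both cases, the chord costs at least $|\sigma|-2$ in every split of any value $\sigma$. Therefore $c_\nu(\sigma)\ge M_\nu+|\sigma|-2\ge m_\nu+|\sigma|-6$. In particular, every minimizer lies in $[-6,6]$. ∎

**Lemma 6.** *Consider an optimal split of $\sigma$ at an S-node $\nu$ whose excess at $\sigma$ is $x$. Every item has absolute value at most $x+6$. Moreover, $x\le\lambda_\nu\max\{|\sigma|,6\}$.*

*Proof.* The excesses of the items sum to $x$. The absolute value of each item is at most its excess plus 6. For P-nodes this is Lemma 5, and for edges and joints it is immediate. The bound on $x$ follows from Lemma 2(d), because $c_\nu$ has a minimizer in $[-6,6]$ with the same sign as $\sigma$. ∎

### 5.3 Moving bends to an exposed edge

The next lemma is our counterpart, for variable embeddings, of the exposed-edge argument of [7].

**Lemma 7.** *Let $\nu\neq\eta$ be a P-node and let $\sigma>500$. There is a value $\sigma'$ with $0\le\sigma'<\sigma$ and*
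$$c_\nu(\sigma')+(\sigma-\sigma')\le c_\nu(\sigma).$$

*Proof.* Take an optimal split of $\sigma$, and an optimal split at each S-node child of $\nu$. Every child of $\nu$ has spirality at least $\sigma-2>498$. Let $x$ be the total excess of the S-node children.

**Case 1: $x\ge6$.** By Lemma 5,
$$c_\nu(\sigma)\ge M_\nu+6+(\sigma-2)\ge m_\nu+\sigma.$$
A minimizer $\sigma'\in[0,6]$ of $c_\nu$ is as required.

**Case 2: $x\le5$.** By Lemma 6, all items of the S-node children have absolute value at most 11. So each such child has at least 22 items of positive value, and their doubled values are integers in $[1,22]$.

We select a nonempty set of positive items in each S-node child, with the same doubled sum $j\le484$ in each. If there is one such child, a single item suffices. If there are two, we apply Lemma 3.

Negating the selected items lowers the spirality of each S-node child by $j$ and preserves its cost. Lowering the spirality of the chord by $j$ saves $j$ bends, because $j<498$. Together with the same vector $\delta$, this is a split of $\sigma'=\sigma-j>0$ of cost $c_\nu(\sigma)-j$. ∎

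### 5.4 A constant bound

**Theorem 1.** *If $G$ is chorded, then $B$ has an optimal labeling that is $10^7$-bounded.*

*Proof.* **The root.** Let $\sigma_0$ be a value of $\eta$ with $|\sigma_0|\le1/2$. If $\eta$ is an S-node, its excess at $\sigma_0$ is at most 18 by Lemma 6. If $\eta$ is a P-node, it has at most three children, all of them S-nodes since $G$ is simple. In a split of $\sigma_0$, each has spirality of absolute value at most $5/2$, and hence excess at most 12.

In both cases $c_\eta(\sigma_0)\le m_\eta+36$, and $|r-\sigma_0|\le 6.5$. A minimizer $\sigma$ of (2) therefore satisfies $|r-\sigma|\le42$, and so $|\sigma|\le48$.

**The choice of splits.** We proceed top-down from this minimizer. At an S-node with an exposed edge, we take an optimal split that minimizes the sum of the absolute values of the P-node children. At every other node we take any optimal split.

At an S-node with an exposed edge, every P-node child then has absolute value at most 500. Otherwise, we could replace its value $\sigma$ by the value $\sigma'$ of Lemma 7, or by its symmetric counterpart, and add $\sigma-\sigma'$ to the value of the exposed edge. The cost would not increase, contradicting our choice.

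**Bounds on the values.** Call an S-node *bare* if it differs from $\eta$ and has no exposed edge. By the degree bound, every child of a bare node is a P-node with exactly two edges at each pole. The S-node children of such a P-node start with an edge, so they are not bare. We obtain the following bounds on absolute values, in this order.

1. A P-node that is not the child of a bare node is bounded by 500. Indeed, it is $\eta$; or its parent has an exposed edge; or its parent is $\eta$, in which case Lemma 6 gives $3\cdot48+6$.
2. The parent of a bare node falls under 1. So a bare node is bounded by 502, and its items by $2\cdot502+6=1010$ (Lemma 6).
3. Hence every P-node is bounded by 1010, and each of its children by 1012.
4. By Lemma 6 with $\lambda=1$, the items of an S-node with an exposed edge are bounded by 1018.

Thus all nodes and items have absolute value at most 1018.

**Partial sums.** After choosing the split at an S-node, and before descending to its children, we apply Lemma 4 with $Z=2036$ to the doubled values of its items. Only signs change, so the split stays optimal and the bounds above remain valid. Every prefix of the items now has total value in $[-Z^2,Z^2]$.

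The spirality of a union of consecutive children is the difference of two such totals, corrected by at most two turns at poles of light nodes. Each of these turns is at most $1/2$ in absolute value. Every component therefore has spirality of absolute value at most $2Z^2+1<10^7$. ∎

## 6 Spirality of Graphs with Few Vertices of Degree Four

We now drop the assumption that $G$ is chorded. We assign a *threshold* $\theta$ to every node and item:

- a joint that is an item by itself has threshold 1 if it is a corner or a pole of a heavy child, and threshold 0 otherwise;
- a Q-node has threshold 0;
- the threshold of an S-node is the sum of those of its items;
- the threshold of a P-node is the sum of those of its children, plus 2 if it is heavy.

Nodes and items of threshold 0 have integer values. A joint of threshold 0 allows all three turns $-1,0,1$.

Every vertex is a pole of at most two P-nodes. Each heavy node has a pole that has degree four in $B$ or belongs to $\{s,t\}$. It contributes at most 4 to $\theta(\eta)$, counting the joints at its poles. Corners have degree four in $G$ and degree two in $B$. Hence $\theta(\eta)\le8k+16$.

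**Lemma 8.** *For every node or item with threshold $\theta$ and cost function $c$, if $\sigma>\theta$ then $c(\sigma-1)\le c(\sigma)$.*

*Proof.* The claim is clear for edges and joints. We proceed by induction and take an optimal split of $\sigma$.

At an S-node, some item exceeds its threshold, and we lower its value by one. At a heavy P-node, every child has value at least $\sigma-2$, which exceeds its threshold, and we lower all of them by one.

At a light node, the children have values $\sigma+x$ and $\sigma-y$. There are three cases.

- If $y=0$, both children exceed their thresholds, and we lower both.
- If $y\ge1$ and $x+y\ge3$, we split $\sigma-1$ using the pair $(x,y-1)$. This lowers only the first child, which exceeds its threshold.
- If $y\ge1$ and $x+y=2$, we split $\sigma-1$ using the pair $(x+1,y-1)$. This changes neither child. ∎

The case of light nodes plays the role of the Key Lemma in [13], which concerns drawings without bends.

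**Theorem 2.** *The block $B$ has an optimal labeling that is $(24k+55)$-bounded.*

*Proof.* Put $\Phi=2\theta(\eta)+6$. We choose the splits top-down so that the value $\sigma$ of every node $\nu$ satisfies

$$|\sigma|+\theta(\nu)\le\Phi.\tag{3}$$

A minimizer of (2) lies in $[-\theta(\eta),\max\{\theta(\eta),6\}]$. Otherwise, moving it one step towards $r$ would lower (2), by Lemmas 8 and 2(a). So (3) holds at $\eta$. Assume now that it holds at $\nu$.

**Case 1: $\nu$ is an S-node.** Let its items have thresholds $\theta_i$. Take an optimal split $(\sigma_i)$ minimizing $\sum_i|\sigma_i|$. We cannot have both $\sigma_i>\theta_i$ and $\sigma_j<-\theta_j$, since Lemma 8 would let us move both values one step towards zero.

By symmetry, assume that $\sigma_i\ge-\theta_i$ for all $i$. The numbers $\sigma_i+\theta_i$ are then nonnegative and sum to at most $\Phi$. This gives (3) for the items with $\sigma_i\ge0$. For the other items, $|\sigma_i|+\theta_i\le2\theta_i\le\Phi$. We also get
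$$\sum_i|\sigma_i|\le\Phi+\theta(\eta).\tag{4}$$

**Case 2: $\nu$ is heavy.** Each child has absolute value at most $|\sigma|+2$ and threshold at most $\theta(\nu)-2$. So any optimal split preserves (3).

**Case 3: $\nu$ is light.** By symmetry, assume $\sigma\ge0$. Among the optimal splits into values $\sigma+x$ and $\sigma-y$, take one with the least $x$. The second child satisfies (3), because $|\sigma-y|\le\max\{\sigma,2\}$.

Suppose that the first child violates (3). Then $x\ge1$ and $\sigma+x>\theta(\eta)+6$, so both children exceed their thresholds. Replace $(x,y)$ by $(x-1,y)$ if $x+y\ge3$, and by $(x-1,y+1)$ otherwise. By Lemma 8 the cost does not increase, which contradicts the choice of $x$.

As in Theorem 1, the spirality of a union of consecutive children differs by at most one from a sum of consecutive items. By (3) and (4), every component has spirality of absolute value at most $\Phi+\theta(\eta)+1\le24k+55$. ∎

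## 7 Bend Minimization in Linear Time

For a nontrivial block $B$, let $\beta(B)$ be the minimum number of bends in a representation of $B$. For a cut-vertex $v$ of $G$ in $B$, let $\beta(B,v)$ be the same minimum when $v$ must lie on the external face with an external angle of at least 2. For a single edge, both quantities are zero.

Let $K=10^7$ if $G$ is known to be chorded, and let $K=24k+55$ otherwise.

### 7.1 A single block

**Lemma 9.** *The value $\beta(B)$ and all values $\beta(B,v)$ can be computed in $O(K^2|B|)$ total time. A representation attaining any one of them can then be found in $O(|B|)$ time.*

*Proof.* Compute the unrooted SPQ-tree of $B$ in linear time [12]. Triangulate the skeleton cycle of each S-node arbitrarily, and replace that node by the resulting tree of triangles. The new tree has $O(|B|)$ nodes, each of degree at most four.

Each side of a tree edge, together with an order of its two poles, defines a two-terminal graph that we call a *piece*. There are $O(|B|)$ pieces. Each is a single edge, a series composition of two smaller pieces, or a parallel composition of two or three smaller pieces.

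For every reference edge $e$ and every choice of $s$, the graph $B-e$ is a piece. The pieces in its recursive decomposition are components in the sense of Section 2. The labelings of a piece do not depend on $e$.

For each piece we compute a table indexed by widths $p,q\in\{0,1,2\}$ and by a spirality in $[-K,K]$. An entry holds the minimum cost of a labeling with these parameters in which all pieces of the recursive decomposition have spirality in $[-K,K]$. The tables are computed as follows.

- For an edge, the entry is $|\sigma|$ if $p=q=0$, and $\infty$ otherwise.
- For a series composition, we try every pair of entries of the two parts and every turn allowed by (1). This takes $O(K^2)$ time.
- For a parallel composition, we try, for each entry, the constantly many placements of the source and sink intervals of the parts that satisfy (L2). A placement determines one entry of each part. This takes $O(K)$ time.

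With memoization, each table is computed once, so the total time is $O(K^2|B|)$.

For each $e$ and $s$, we combine the table of $B-e$ with all turns $\tau_s,\tau_t$ allowed by (1), adding the cost $|4-\tau_s-\tau_t-\sigma|$ of $e$. We do so with and without the angle constraint, in $O(K)$ time. Every finite result is the cost of a labeling of $B$. By Theorem 1 or Theorem 2, the least result is the optimum.

A representation with $e$ on the external face can be reflected so that this face lies to the left of $e$. By Lemma 1, $\beta(B)$ is therefore the least unconstrained optimum over all $e$ and $s$. Likewise, $\beta(B,v)$ is the least constrained optimum with $s=v$. Following the stored choices top-down recovers a labeling in linear time, and Lemma 1 turns it into a representation. ∎

### 7.2 Combining the blocks

Root the block-cutvertex tree of $G$ at a block $B_0$. For every other block $B$, let $v_B$ be its parent. Put
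$$F(B_0)=\beta(B_0)+\sum_{B\ne B_0}\beta(B,v_B).$$

**Lemma 10.** *The minimum number of bends of $G$ is $\min_{B_0}F(B_0)$. Representations attaining the terms of $F(B_0)$ can be combined into a representation of $G$ in $O(n)$ time.*

*Proof.* Given a drawing of $G$, let $B_0$ be a block with an edge on the external face. For $B\ne B_0$, the part of $G$ attached at $v_B$ that contains $B_0$ lies in the external face of $B$. It includes an edge incident to $v_B$, so $B$ has an external angle of at least 2 at $v_B$. Corners have the required angles, as seen in Section 2. Hence the drawing has at least $F(B_0)$ bends.

Conversely, we attach the blocks top-down. Suppose that the current representation has an angle $\alpha$ at $v$, that the next block has external angle $\alpha'$ at $v$, and that $\alpha+\alpha'\ge6$. Insert the block into the angle $\alpha$, and give the two new angles positive values summing to $\alpha+\alpha'-4$. Condition (H1) holds at $v$. The sum in (H2) for the affected face changes by
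$$-4-(2-\alpha)-(2-\alpha')+4-(\alpha+\alpha'-4)=0.$$

It remains to find a suitable $\alpha$. A cut-vertex $v$ has at most one nontrivial child block, which we attach first. If the parent block of $v$ is an edge, then $\alpha=4$ and $\alpha'\ge2$. Otherwise $v$ is a corner of both blocks, so $\alpha'=3$ and we can take $\alpha=3$. When we subsequently attach a single edge, we have $\alpha'=4$. At that moment $v$ has degree at most three, so it has an angle $\alpha\ge2$. ∎

**Theorem 3.** *Let $G$ be an $n$-vertex chorded partial 2-tree of maximum degree at most four; in particular, $G$ may be any outerplanar 4-graph. A planar orthogonal drawing of $G$ with the minimum number of bends over all planar embeddings can be computed in $O(n)$ time.*

**Theorem 4.** *Let $G$ be an $n$-vertex partial 2-tree of maximum degree at most four, with $k$ vertices of degree four. A planar orthogonal drawing of $G$ with the minimum number of bends over all planar embeddings can be computed in $O((k+1)^2n)$ time.*

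*Proof of Theorems 3 and 4.* Apply Lemma 9 to every nontrivial block. The sizes of the blocks sum to $O(n)$, so this takes $O(K^2n)$ time.

Compute $F$ for one block directly. If two blocks $B$ and $B'$ share a cut-vertex $v$, then
$$F(B')=F(B)-\beta(B)+\beta(B,v)-\beta(B',v)+\beta(B').$$
One traversal of the block-cutvertex tree thus finds a block minimizing $F$. Lemmas 9 and 10 then give a bend-minimum representation of $G$. It has $O(n)$ bends, so it can be drawn in $O(n)$ time [14]. ∎

## 8 Conclusions and Open Problems

Bend minimization for outerplanar graphs takes linear time in the variable embedding setting, and constantly many representations per subgraph are enough to achieve this. The proof of Theorem 1 also shows that every chorded partial 2-tree of maximum degree four has a bend-minimum drawing with a constant number of bends on each edge. Theorem 1 does not extend to all series-parallel graphs, some of which require logarithmic spirality [8]. Two questions remain.

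- **Problem 1.** What is the smallest constant for which Theorem 1 holds? We made no attempt to optimize it, and our value is far too large for an implementation. Any better bound would speed up the algorithm of Section 7 without other changes.
- **Problem 2.** Theorem 3 covers graphs in which every P-node has a chord, and Theorem 4 gives linear time for graphs of maximum degree three. Is linear time possible when every P-node either has a chord or has two poles of degree three?
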